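\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pre}{\mathrm{p}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Fourth-Order Asymptotics for Universal Fixed-to-Variable Source Coding}
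\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimax cost of universality in fixed-to-variable lossless coding of memoryless sources is determined up to a vanishing term, when the codeword length may exceed a threshold with probability at most $\eps$. The result holds over the entire probability simplex, with and without a prefix constraint, for fixed $\eps$ and for $\eps$ tending to zero at any speed. For fixed $\eps$, the constant term for general codes is governed by the largest Fisher area of a level surface of the entropy, and for prefix codes by the Jeffreys integral of the square root of the varentropy. This sharpens the third-order results of Kosut and Sankar. It also proves, in the minimax sense, two conjectures of Theocharous, Gavalakis and Kontoyiannis on exponentially small $\eps$. The proofs use a local limit theorem on level surfaces and a reflection bound on the rank of a sequence.
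\end{abstract}

\section{Introduction}

Many storage systems compress short records one at a time, without knowing their statistics, and must keep each compressed record within a fixed space with high probability. The relevant measure is then the \emph{$\eps$-rate}, the smallest rate exceeded with probability at most $\eps$. At short blocklengths $\log n$ is only a few bits, so an expansion with an unspecified constant leaves much of the cost of universality undetermined.

For a known memoryless source $P$ with entropy $H(P)$ and varentropy $V(P)>0$, the best $\eps$-rate at blocklength $n$ is, in nats \cite{Strassen,KV},
\begin{equation}\label{eq:strassen}
H(P)+\sqrt{\frac{V(P)}{n}}\,z_\eps-\frac{\ln n}{2n}+O\left(\frac1n\right),
\end{equation}
where $z_\eps$ is the upper $\eps$-quantile of the standard Gaussian. Kosut and Sankar \cite{KS} showed that if $P$ is an unknown distribution on $m$ letters, the coefficient $-\frac12$ of $\frac{\ln n}{n}$ becomes $\frac{m-3}{2}$ for general codes and $\frac{m-1}{2}$ for prefix codes. Their achievability bounds have an $O(1/n)$ term that depends on $P$, and their prefix converse loses a further $O(\log\log n/n)$. Iri and Kosut \cite{IK} extended the result for general codes to compact exponential families and Markov sources, and left the fourth-order term open. The expected length of general codes was treated to logarithmic order in \cite{BF}. For exponentially small $\eps$, Theocharous, Gavalakis and Kontoyiannis \cite{TGK} showed that an overhead of $\frac{m-2}{2}\log n+O(1)$ bits over the known-source optimum is achievable. They conjectured that this is optimal, and that prefix codes need $\frac m2\log n$ bits.

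We determine the fourth-order term in all of these regimes for memoryless sources. Let $\Delta_n$ be the least number of bits by which a single code can stay within the known-source optimum for \emph{every} $P$, and let $\Delta_n^\pre$ be the same quantity for prefix codes. For fixed $\eps\in(0,1)$ and $m\ge3$ we prove
\begin{align}
\Delta_n&=\left\lceil\frac{m-2}{2}\log\frac{n}{2\pi e}+\log A_m+o(1)\right\rceil,\label{eq:intro1}\\
\Delta_n^\pre&=\left\lceil\frac{m-2}{2}\log\frac{n}{2\pi e}+\log n+\log\frac{I_m}{\ln 2}+o(1)\right\rceil.\label{eq:intro2}
\end{align}
Here $A_m$ is the supremum over $\Gamma$ of the area of the surface $\{H=\Gamma\}$ in the Fisher metric, and
\begin{equation}
I_m=\int\sqrt{\frac{V(Q)}{Q(1)\cdots Q(m)}}\;dQ(1)\cdots dQ(m-1),
\end{equation}
with the integral over the simplex and $V$ computed in nats. The ceilings are present because $\Delta_n$ and $\Delta_n^\pre$ are integers. Theorem~\ref{thm:main} gives the general result, which allows $\eps$ to depend on $n$ and the overhead to depend on $P$. Table~\ref{tab} compares it with earlier work.

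\begin{table}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & Code & Earlier work & Present paper\\ \hline
$\eps$ fixed & general & $\frac{m-2}{2}\log n+O(1)$ \cite{KS} & exact constant, \eqref{eq:intro1}\\
 & prefix & $\frac{m}{2}\log n+O(\log\log n)$ \cite{KS} & exact constant, \eqref{eq:intro2}\\ \hline
$\eps=e^{-nE}$ & general & at most $\frac{m-2}{2}\log n+O(1)$ \cite{TGK} & converse and exact constant\\
 & prefix & conjecture \cite{TGK} & converse and exact constant\\ \hline
\end{tabular}
\end{center}
\caption{Overhead in bits of universal codes over the known-source optimum. The earlier upper bounds are for each fixed source. The present ones are uniform over the simplex.}\label{tab}
\end{table}

Two effects explain the constants.
\begin{enumerate}
\item As observed in \cite{KS}, only sources of nearly equal entropy compete for the same codewords. We find that the competition is measured by Fisher area, so that each level surface has its own Kraft inequality. A prefix constraint couples the surfaces, and their areas add.
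\item The optimal set for a known source is a half-space of types. The universal set is bounded by a curved surface, and it gains probability outside the tangent half-space. This saves a factor $e^{(m-2)/2}$ for fixed $\eps$, and less as the reliability exponent grows.
\end{enumerate}
Apart from a negligible set of exceptional types, the code attaining \eqref{eq:intro1} lists sequences by increasing value of $nH(t)-\frac12\ln V(t)$, where $t$ is the type.

Several ingredients have precedents. Listing by empirical entropy appears in \cite{AM,TGK}, and tilted families were used to study guessing in \cite{Tilt}. Integrating over a level surface by Laplace's method is the converse technique of \cite{KS}. Our results are the $\eps$-rate counterparts of the redundancy constants of Clarke and Barron \cite{CB} and Xie and Barron \cite{XB1,XB2}, and like the latter we treat the boundary of the simplex separately. The function $\theta$ in \eqref{eq:theta} appears, with one more dimension, in the minimax R\'enyi redundancy of Yagli, Altu\u{g} and Verd\'u \cite{YAV}.

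Sec.~\ref{sec:setup} defines the problem and states the main theorem. Sec.~\ref{sec:guess} reduces it to a statement about sets of guesses, and Sec.~\ref{sec:binary} treats binary sources. Sec.~\ref{sec:prelim} collects the tools. Achievability is proved in Sec.~\ref{sec:ach} and the converse in Sec.~\ref{sec:conv}. Sec.~\ref{sec:conc} concludes.

\section{Problem Setup}\label{sec:setup}

Let $\calX=\{1,\dots,m\}$ and $k=m-2$. Except in Sec.~\ref{sec:binary} we assume $m\ge3$. We write $\log$ for base 2 and $\ln$ for base $e$. Entropy $H$, varentropy $V(P)=\mathrm{Var}_P[\ln P(X)]$ and divergence $D$ are in nats. The simplex is $\calP$, the support of $P$ is $\calX_P$, and $\bbP_P$, $\bbE_P$ refer to $n$ independent letters drawn from $P$. The type of $x\in\calX^n$ is $t_x$. There are at most $(n+1)^m$ types, and the class of type $t$ has between $(n+1)^{-m}e^{nH(t)}$ and $e^{nH(t)}$ elements \cite{CK}. The letters $C$ and $c$ denote positive constants independent of $n$.

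A code is an injection $\phi:\calX^n\to\{0,1\}^\star$, with lengths $\ell(x)$. A guessing function is a bijection $G:\calX^n\to\{1,\dots,m^n\}$. Following \cite{KS}, define
\begin{align}
nR(\phi;\eps,P)&=\min\{j:\bbP_P(\ell(X^n)>j)\le\eps\},\\
M(G;\eps,P)&=\min\{M:\bbP_P(G(X^n)>M)\le\eps\}.
\end{align}
For known $P$ the optimal values are $M^\star(\eps,P)=\min\{|B|:\bbP_P(B)\ge1-\eps\}$ and $nR^\star(\eps,P)=\lfloor\log M^\star(\eps,P)\rfloor$.

Fix a sequence $\eps_n\in(0,1)$ such that
\begin{equation}
\frac1n\ln\frac{1-\eps_n}{\eps_n}\to E\in[-\infty,\infty].
\end{equation}
Every sequence has a subsequence of this kind. Fixed $\eps$ and moderate deviations correspond to $E=0$. Fix also a continuous weight $w:\calP\to[0,\infty)$ with $\bar w=\max w>0$. The main case is $w\equiv1$. We study
\begin{align}
\rho_n&=\min_G\sup_{P\in\calP}w(P)\frac{M(G;\eps_n,P)}{M^\star(\eps_n,P)},\qquad
\rho_n^\pre=\inf_{\phi\text{ prefix}}\sup_{P\in\calP}w(P)\frac{2^{nR(\phi;\eps_n,P)}}{M^\star(\eps_n,P)},\\
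\Delta_n&=\min_\phi\sup_{P\in\calP}n\big[R(\phi;\eps_n,P)-R^\star(\eps_n,P)\big],
\end{align}
and $\Delta_n^\pre$, in which the last minimum is over prefix codes.

Give $\calP$ the distance $d(Q,Q')=2\|\sqrt Q-\sqrt{Q'}\|_2$. It induces the Fisher metric and satisfies $D(Q\|Q')\ge d(Q,Q')^2/4$. Let $\sigma$ be $k$-dimensional Hausdorff measure (surface area) for $d$. The Fisher volume element is $d\vol=\prod_iQ(i)^{-1/2}dQ(1)\cdots dQ(m-1)$. Let $\calP^\circ$ be the set of distributions whose entries are positive and distinct, and put
\begin{equation}
\calZ=\calP\setminus\calP^\circ,\qquad S_\Gamma=\{Q\in\calP^\circ:H(Q)=\Gamma\}.
\end{equation}
On $\calP^\circ$ the gradient of $H$ has norm $\sqrt V>0$, so $S_\Gamma$ is a smooth $k$-dimensional surface. The areas $\sigma(S_\Gamma)$ are bounded (Lemma~\ref{lem:count}).

The \emph{tilt} $Q^{(\alpha)}$ is the distribution proportional to $Q(i)^\alpha$. On $\calP^\circ\times[0,\infty]$ it is jointly continuous, with $Q^{(0)}$ uniform and $Q^{(\infty)}$ a point mass. As $\alpha>0$ increases, $H(Q^{(\alpha)})$ decreases at rate $\sqrt{V(Q^{(\alpha)})}$ per unit arc length. For $Q\in\calP^\circ$ the function
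\begin{equation}
D(Q\|Q^{(\alpha)})=(\alpha-1)H(Q)+\ln\textstyle\sum_iQ(i)^\alpha
\end{equation}
is strictly convex in $\alpha$ and vanishes at $\alpha=1$. Hence $\Psi_Q(\alpha)=\mathrm{sgn}(\alpha-1)D(Q\|Q^{(\alpha)})$ increases continuously from $H(Q)-\ln m$ to $\infty$ on $[0,\infty]$. Let $\alpha_E(Q)$ solve $\Psi_Q(\alpha)=E$, with $\alpha_E(Q)=0$ if $E\le H(Q)-\ln m$. Define
\begin{equation}\label{eq:theta}
\theta(\alpha)=\alpha^{-\frac{k}{2(\alpha-1)}},\qquad\theta(0)=0,\quad\theta(1)=e^{-k/2},\quad\theta(\infty)=1.
\end{equation}
This function is continuous and increasing. Finally, set $\kappa_n=(n/2\pi)^{k/2}$ and
\begin{gather}
h(Q)=\theta(\alpha_E(Q))\,w\big(Q^{(\alpha_E(Q))}\big),\qquad F(\Gamma)=\int_{S_\Gamma}h\,d\sigma,\\
F^\star=\sup_\Gamma F(\Gamma),\qquad I=\int_0^{\ln m}F(\Gamma)\,d\Gamma=\int_{\calP^\circ}h\sqrt V\,d\vol.
\end{gather}
The function $h$ is bounded and continuous on $\calP^\circ$, and the last equality is the coarea formula.

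\begin{theorem}\label{thm:main}
For every $m\ge3$, every $E\in[-\infty,\infty]$ and every weight $w$,
\begin{equation}
\frac{\rho_n}{\kappa_n}\to F^\star,\qquad\frac{\rho_n^\pre}{n\kappa_n}\to\frac{I}{\ln2}.
\end{equation}
If $w\equiv1$ and $E>-\ln m$, then $F^\star$ and $I$ are positive, and
\begin{equation}\label{eq:bits}
\Delta_n=\big\lceil\log(\kappa_nF^\star)+o(1)\big\rceil,\qquad
\Delta_n^\pre=\left\lceil\log\frac{n\kappa_nI}{\ln2}+o(1)\right\rceil.
\end{equation}
\end{theorem}

For $E=0$ we have $\alpha_E\equiv1$ and $h=e^{-k/2}w$, which gives \eqref{eq:intro1} and \eqref{eq:intro2}. Taking $w=2^{-f}$ identifies all achievable continuous fourth-order terms.

\begin{corollary}
Fix $\eps\in(0,1)$ and a continuous $f:\calP\to\bbR$. There are guessing functions with
\begin{equation}
\log M(G_n;\eps,P)\le\log M^\star(\eps,P)+\frac k2\log\frac{n}{2\pi e}+f(P)+o(1)
\end{equation}
uniformly in $P$ if and only if $\int_{S_\Gamma}2^{-f}d\sigma\le1$ for every $\Gamma$. There are prefix codes with
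\begin{equation}
nR(\phi_n;\eps,P)\le\log M^\star(\eps,P)+\frac k2\log\frac{n}{2\pi e}+\log n+f(P)+o(1)
\end{equation}
uniformly in $P$ if and only if $\int2^{-f}\sqrt V\,d\vol\le\ln2$.
\end{corollary}

\section{Universal Guessing}\label{sec:guess}

A guessing function $G$ yields a code with $\ell=\lfloor\log G\rfloor$. Conversely, guessing in order of codeword length gives $M(G;\eps,P)<2^{nR(\phi;\eps,P)+1}$ \cite{KS}. In both problems, what matters is the set of sequences tried up to a given point.

Call $A\subseteq\calX^n$ an \emph{$L$-cover} if $\bbP_P(A)\ge1-\eps_n$ for every $P$ with $M^\star(\eps_n,P)\le w(P)L$. A sequence $L_n$ \emph{has rate} $\Gamma$ if $\frac1n\ln L_n\to\Gamma$. All limit statements below apply equally along subsequences of $n$.

\begin{theorem}\label{thm:cover}
(a) Let $\eta>0$. For all large $n$ there are $L$-covers $A_n(L)$, $L>0$, that are nondecreasing in $L$, empty for $L<1/\bar w$, and equal to $\calX^n$ for large $L$. They can be chosen so that whenever $L_n$ has rate $\Gamma\in[0,\ln m]$,
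\begin{equation}
\limsup\frac{|A_n(L_n)|}{\kappa_nL_n}\le F(\Gamma)+\eta.
\end{equation}
(b) If $L_n$ has rate $\Gamma\in(0,\ln m)$ and $A_n$ is an $L_n$-cover, then $\liminf|A_n|/(\kappa_nL_n)\ge F(\Gamma)$.
\end{theorem}

Part (a) is proved in Sec.~\ref{sec:ach} and part (b) in Sec.~\ref{sec:conv}. We first deduce the main theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Guessing.} Choose $G$ so that every $A_n(L)$ is an initial segment. Taking $L=M^\star(\eps_n,P)/w(P)$ gives $\rho_n\le\sup_L|A_n(L)|/L$. This ratio is zero for $L<1/\bar w$ and at most 1 for $L>m^n$. Any sequence $L_n$ between these limits has a subsequence with a rate in $[0,\ln m]$. Therefore
\begin{equation}\label{eq:unif}
\limsup_n\sup_L\frac{|A_n(L)|}{\kappa_nL}\le F^\star+\eta.
\end{equation}
Conversely, the first $\lfloor\rho_nL\rfloor$ guesses of an optimal $G$ form an $L$-cover. So (b) gives $\liminf\rho_n/\kappa_n\ge F(\Gamma)$ for every $\Gamma$.

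\emph{Prefix codes.} The Kraft sum can be written
\begin{equation}\label{eq:kraft}
\sum_x2^{-\ell(x)}=\sum_{j\ge0}2^{-j-1}|\{x:\ell(x)\le j\}|.
\end{equation}
Put $\rho=n\kappa_n(I+\eta\ln m+\eta)/\ln2$ and $L_j=2^{j+1}/\rho$, and let $\ell(x)=\min\{j\ge0:x\in A_n(L_j)\}$. Then \eqref{eq:kraft} equals $\rho^{-1}\sum_j|A_n(L_j)|/L_j$. The terms with $L_j>m^n$ add up to at most 2. The numbers $\frac1n\ln L_j$ form a grid of mesh $(\ln2)/n$, so the other terms form a Riemann sum. By (a) and the reverse Fatou lemma, justified by \eqref{eq:unif},
\begin{equation}
\limsup\frac{\ln2}{n\kappa_n}\sum_j\frac{|A_n(L_j)|}{L_j}\le I+\eta\ln m.
\end{equation}
Thus for large $n$ a prefix code with these lengths exists. Given $P$ with $w(P)>0$, choose $j$ with $2^j\le\rho M^\star/w(P)<2^{j+1}$. Then $M^\star\le w(P)L_j$, so $nR(\phi;\eps_n,P)\le j$. Hence $\rho_n^\pre\le\rho$.

Conversely, put $\rho=\rho_n^\pre+1$ and take a prefix code with $w(P)2^{nR}\le\rho M^\star$ for all $P$. The set $\{\ell\le j\}$ is an $L_j$-cover for $L_j=(1-\eta)2^{j+1}/\rho$. Kraft's inequality and \eqref{eq:kraft} give
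\begin{equation}
\rho\ge(1-\eta)\sum_{j\ge0}\frac{|\{\ell\le j\}|}{L_j}.
\end{equation}
Since $L_0\le2$, the grid $\frac1n\ln L_j$ approximates every $\Gamma>0$. By (b) and Fatou's lemma, $\liminf\rho/(n\kappa_n)\ge(1-\eta)I/\ln2$. Let $\eta\to0$ in all these bounds.

\emph{Integer overheads.} Let $w\equiv1$ and $E>-\ln m$. Then $h>0$ on the nonempty open set where $H<\ln m+E$, so $F^\star,I>0$. For an integer $\Delta$, the inequality $nR\le nR^\star+\Delta$ is equivalent to $2^{nR}\le2^\Delta M^\star$. This gives the formula for $\Delta_n^\pre$. For general codes, $\Delta_n\le\lceil\log\rho_n\rceil$. For a code attaining $\Delta_n$, the set $\{\ell\le j+\Delta_n\}$ is a $(2^{j+1}-1)$-cover with fewer than $2^{j+1+\Delta_n}$ elements. Taking $j\sim n\Gamma/\ln2$ in (b) gives $\Delta_n\ge\log(\kappa_nF^\star)-o(1)$. Since $\Delta_n$ is an integer, \eqref{eq:bits} follows.
\end{IEEEproof}

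\section{Binary Sources}\label{sec:binary}

For $m=2$ there are only two optimal orders, and interleaving them costs one bit \cite{KS}. The prefix constant is also elementary. Both values agree with Theorem~\ref{thm:main} if the area of a level surface is read as its number of points.

\begin{proposition}
If $m=2$, $w\equiv1$ and $E\ge0$, then $\rho_n=2$, $\Delta_n=1$ and $\rho_n^\pre/n\to2$.
\end{proposition}

\begin{IEEEproof}
Interleaving gives the upper bounds on $\rho_n$ and $\Delta_n$, and the two point masses give the lower bounds. For prefix codes it suffices to verify Theorem~\ref{thm:cover} with $\kappa_n=1$ and $F\equiv2$. For (a), take the first $\lfloor L\rfloor$ sequences of each order.

For (b), let $M=\lfloor L_n\rfloor$, and let $B$ be a set of $M$ sequences with the fewest 2's. Since $\Gamma<\ln2$ and $E\ge0$, there is $P=(1-p,p)$ with $0<p<\frac12$ and $\bbP_P(B)=1-\eps_n$. As $1-\eps_n\le M(1-p)^n$, the value $p$ stays bounded away from $\frac12$. So does the fraction of 2's in sequences of $B$. Let $q$ be the least probability of a sequence in $B$, and $q'$ the greatest probability of a sequence without a majority of 1's. Then $q'/q\to0$.

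Suppose a cover $A$ has at most $2M$ elements, of which $M_1\le M$ have a majority of 1's. Then
\begin{equation}
\bbP_P(B)\le\bbP_P(A)\le\bbP_P(B)-(M-M_1)q+2Mq',
\end{equation}
so $M_1\ge(1-o(1))M$. By symmetry, $|A|\ge(2-o(1))M$.
\end{IEEEproof}

\section{Preliminary Results}\label{sec:prelim}

\subsection{A Reflection Bound on Ranks}

For an integer vector $\bb$ with sum $n$, let $T(\bb)$ be the number of sequences with letter counts $\bb$; it is zero if an entry is negative. Number the sequences of each type class, and let $\iota(x)\ge1$ be the number of $x$. With $\bb=nt_x$, define
\begin{equation}
r(x)=\iota(x)+\frac12\sum_{\bz\in\bbZ^m\setminus\{0\}:\ \sum_iz_i=0}\min\{T(\bb+\bz),T(\bb-\bz)\}.
\end{equation}
Given $P$, list the sequences by decreasing probability. Break ties by the lexicographic order of the counts, and then by $\iota$. Let $B(P,M)$ consist of the first $M$ sequences.

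\begin{lemma}\label{lem:rank}
If $M\le|\calX_P|^n$ and $x\in B(P,M)$, then $r(x)\le M$.
\end{lemma}

\begin{IEEEproof}
Suppose the classes $\bb\pm\bz$ are both nonempty. Then $\bz$ vanishes wherever $\bb$ does, and $P^n(x)>0$ is the geometric mean of the probabilities of a sequence from each class. So one class is more likely than $x$, or there is a tie and one class precedes $\bb$ lexicographically. Different pairs $\{\bz,-\bz\}$ give different classes.
\end{IEEEproof}

The next lemma counts sequences of small rank. It holds up to and including the boundary of the simplex.

\begin{lemma}\label{lem:count}
Let $L\ge1$ and $\calU\subseteq\calP$. Suppose the points of $\calU$ in the shell
\begin{equation}\label{eq:shell}
|nH(t)-\ln L|\le(m+1)\ln(n+1)
\end{equation}
are covered by balls of radii $\zeta_j$. Then, with $C$ depending only on $m$,
\begin{equation}
|\{x:t_x\in\calU,\ r(x)\le L\}|\le CL\Big(\ln^{2m}(n+1)+\sum_j(1+\zeta_j\sqrt n)^k\Big).
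\end{equation}
Moreover, $\sup_\Gamma\sigma(S_\Gamma)<\infty$.
\end{lemma}

\begin{IEEEproof}
By adjusting $C$ we may take $n$ large. The types below the shell contain at most $L$ sequences in all. If $r(x)\le L$, then $T(\bb)\le(n+1)L$. This is trivial if $\bb$ has one positive entry. Otherwise, let $\bz$ move one unit between two positive entries, so that $T(\bb\pm\bz)\ge T(\bb)/(n+1)$. Thus no type above the shell contributes.

By symmetry we may restrict to the region where $b_m$ is a largest entry. Write $y_i=\sqrt{b_i}$, and divide the region into \emph{cells} according to the index vector $(\lfloor6my_i\rfloor)_{i<m}$.

\emph{Each cell contributes at most $CL$.} Among the classes in the cell that contain a sequence with $r\le L$, let $\bb$ be a largest. It contributes at most $L$ sequences, because $\iota\le r$. Let $\bb+\bz$ be another such class. The cell size gives $|z_i|\le\sqrt{b_i}/(2m)$ for $i<m$, and hence $|z_m|\le\sqrt{b_m}/2$. For integers with $|z|\le\sqrt b/2$,
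\begin{equation}
\frac{b!^2}{(b+z)!\,(b-z)!}=\prod_{j=1}^{|z|}\Big(1-\frac{|z|}{b+j}\Big)\ge\frac34.
\end{equation}
Thus $T(\bb+\bz)T(\bb-\bz)\ge(3/4)^mT(\bb)^2$. As $T(\bb+\bz)\le T(\bb)$, the minimum of $T(\bb\pm\bz)$ is at least $(3/4)^mT(\bb+\bz)$. By the definition of $r$, the other classes have total size at most $2(4/3)^mL$.

\emph{Few cells meet the shell.} Now let $y_1,\dots,y_{m-1}$ be real variables, with $y_m^2=n-\sum_{i<m}y_i^2$. The region is closed under decreasing these variables, and on it
\begin{equation}\label{eq:slope}
\frac{\partial(nH)}{\partial y_i}=4y_i\ln\frac{y_m}{y_i}\ge2\min\{y_i,y_m-y_i\}\ge0.
\end{equation}
Call a cell \emph{singular} if it contains a point with $\min\{y_i,y_m-y_i\}\le\ln^2n$ for all $i<m$. In the $y$ coordinates, such a point is within $O(\ln^2n)$ of the uniform distribution on some subset of $\calX$. So there are $O(\ln^{2m}n)$ singular cells.

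Group the cells into chains whose index vectors differ by multiples of $(1,\dots,1)$. Let $y$ and $y'$ lie in cells of one chain at least two steps apart, with $y'$ in the upper cell and that cell nonsingular. Then $y_i'-y_i>1/(6m)$ for all $i<m$, and $\min\{y_i',y_m'-y_i'\}>\ln^2n$ for some $i$. Move from $y'$ to $y$ by decreasing this coordinate first. By \eqref{eq:slope}, $nH$ drops by at least $(\ln^2n-1)/(3m)$, which exceeds the width of the shell. Hence at most two nonsingular cells of a chain meet the shell. A chain is determined by $k$ differences of indices, so a ball of radius $\zeta$ meets at most $C(1+\zeta\sqrt n)^k$ chains. This proves the first assertion.

The same count shows that $S_\Gamma$ is covered by $O(n^{k/2})$ cells, uniformly in $\Gamma$. Each has $d$-diameter $O(n^{-1/2})$, so letting $n\to\infty$ bounds $\sigma(S_\Gamma)$.
\end{IEEEproof}

\begin{lemma}\label{lem:null}
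For each $\eta>0$ there are $\delta>0$ and $N$ such that, for every $\Gamma\in[0,\ln m]$, the set $\{t:d(t,\calZ)\le2\delta,\ |H(t)-\Gamma|\le\delta\}$ is covered by at most $N$ balls with $\sum_j\zeta_j^k\le\eta$.
\end{lemma}

\begin{IEEEproof}
The set $\calZ$ is a finite union of relatively open convex sets of dimension at most $k$: the proper faces, and the sections $Q(i)=Q(j)$ of the open simplex. On each of them $\sqrt Q$ is smooth, and $H$ is smooth and strictly concave. So each level set is a point or a manifold of dimension at most $k-1$. The compact set $\calZ\cap\{H=\Gamma\}$ is therefore $\sigma$-null, and it is covered by finitely many open balls with $\sum\zeta_j^k\le\eta$.

By compactness, these balls also cover $\{d(t,\calZ)\le2\delta_\Gamma,\ |H(t)-\Gamma|\le2\delta_\Gamma\}$ for some $\delta_\Gamma>0$. Cover $[0,\ln m]$ by finitely many intervals $(\Gamma-\delta_\Gamma,\Gamma+\delta_\Gamma)$, and let $\delta$ be the least of the $\delta_\Gamma$ used.
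\end{IEEEproof}

\subsection{Local Distribution of the Empirical Entropy}

For $Q$ of full support, define
\begin{equation}\label{eq:uv}
u(x)=-\ln Q^n(x)-nH(Q),\quad v(x)=nD(t_x\|Q),\quad\text{so that}\quad nH(t_x)=nH(Q)+u-v.
\end{equation}
For $Q\in\calP^\circ$ write $\langle f\rangle=\sqrt{2\pi nV(Q)}\;\bbE_Qf$. Then
\begin{equation}\label{eq:sum}
\sum_{x\in\calX^n}f(x)=\frac{e^{nH(Q)}}{\sqrt{2\pi nV(Q)}}\,\langle e^uf\rangle.
\end{equation}
The variable $u$ is lattice-valued when $Q$ lies on one of the curves
\begin{equation}
\calC_\bq=\{Q:Q(i)\propto e^{\beta q_i}\text{ for some }\beta\in\bbR\},\qquad\bq\in\bbZ^m.
\end{equation}
Call a sequence $Q_n$ \emph{regular} if it converges to a point of $\calP^\circ$ and, for each $\bq$, we have $d(Q_n,\calC_\bq)\ge n^{-1/4}$ for all large $n$. The limit itself may lie on one of the curves. Call $f(u,v)$ \emph{admissible} if it is continuous almost everywhere and
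\begin{equation}
\sum_{s\in\bbZ}\sum_{j\ge0}(1+j)^me^{-j}\sup_{[s,s+1]\times[j,j+1]}|f|<\infty.
\end{equation}
Let $2Y$ be chi-square with $k$ degrees of freedom, so that $\bbE e^{(1-\alpha)Y}=\alpha^{-k/2}$ for $\alpha>0$. The next lemma is a local limit theorem of the kind in \cite{Stone}, proved by the Fourier method of \cite[Ch.~10]{Breiman}.

\begin{lemma}\label{lem:llt}
(a) Uniformly over $Q$ in a compact subset of $\calP^\circ$, and over $n$, $s$ and $j\ge0$,
\begin{equation}
\langle1\{s\le u\le s+1,\ j\le v\le j+1\}\rangle\le C(1+j)^me^{-j}.
\end{equation}
(b) Along a regular sequence, $\langle f(u,v)\rangle\to\int_\bbR\bbE f(u,Y)\,du$ for every admissible $f$.
\end{lemma}

\begin{IEEEproof}
(a) By Pinsker's inequality, each count takes $O(\sqrt{n(1+j)})$ values on the event. Given $b_3,\dots,b_m$, the condition on $u$ leaves $O(1)$ values of $b_1$, because $Q(1)\ne Q(2)$. So $O((n(1+j))^{k/2})$ types are involved. If $t\ge Q/2$ entrywise, Stirling's formula bounds the probability of type $t$ by $Cn^{-(m-1)/2}e^{-j}$. Otherwise $1+j\ge cn$, and the probability is at most $e^{-j}\le C((1+j)/n)^{(m-1)/2}e^{-j}$. Multiplying gives (a).

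(b) Let $Q_n\to Q$, and let $Z\in\bbR^m$ have entries $\sqrt{n/Q_n(i)}\,(t_x(i)-Q_n(i))$. Let $\Pi$ be the orthogonal projection onto the $k$-dimensional space orthogonal to the vectors $\sqrt Q$ and $\sqrt Q\ln Q$. Let $\varphi$ be continuous and integrable, with Fourier transform $\hat\varphi$ supported in $[-\tau_1,\tau_1]$. For $\xi\in\bbR^m$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\langle\varphi(u)e^{\ii\xi\cdot Z}\rangle=\sqrt{\frac{nV(Q_n)}{2\pi}}\int\hat\varphi(\tau)\chi_n(\tau)^n\,d\tau.
\end{equation}
Here $\chi_n(\tau)=\bbE e^{\ii(\vartheta_X-\bbE\vartheta_X)}$, with $X\sim Q_n$ and $\vartheta_i=-\tau\ln Q_n(i)+\xi_i/\sqrt{nQ_n(i)}$. Note that
\begin{equation}
|\chi_n(\tau)|^2=1-\sum_{i,j}Q_n(i)Q_n(j)\big(1-\cos(\vartheta_i-\vartheta_j)\big).
\end{equation}
For a small fixed $\tau_0$, the term $(i,j)=(1,2)$ gives $|\chi_n|^n\le Ce^{-cn\tau^2}$ on $|\tau|\le\tau_0$. Substitute $\tau=s/\sqrt{nV(Q_n)}$. By the central limit theorem and dominated convergence, this range contributes in the limit
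\begin{equation}
\frac{\hat\varphi(0)}{\sqrt{2\pi}}\int e^{-\frac12|\Pi\xi|^2-\frac12(s+\xi\cdot\nu)^2}ds=\hat\varphi(0)\,e^{-\frac12|\Pi\xi|^2},
\end{equation}
where $\nu$ is the unit vector $-\sqrt Q\,(\ln Q+H(Q))/\sqrt{V(Q)}$.

Now let $\tau_0\le|\tau|\le\tau_1$. If every $\vartheta_i-\vartheta_m$ were within $n^{-1/3}$ of $2\pi\bbZ$, then $\ln(Q_n(i)/Q_n(m))=2\pi q_i/\tau+O(n^{-1/3})$ for some $\bq$ in a fixed finite set. This would give $d(Q_n,\calC_\bq)=O(n^{-1/3})$, contrary to regularity. Hence $|\chi_n|^n\le e^{-cn^{1/3}}$, and this range is negligible in \eqref{eq:fourier}.

Apply this to $\varphi(u)=\varphi_0(u)e^{\ii\tau'u}$ for all real $\tau'$, where $\varphi_0(u)=u^{-2}(\sin^2u+\sin^2\sqrt2u)>0$. By L\'evy's continuity theorem and division by $\varphi_0$, the measure of $(u,Z)$ under $\langle\cdot\rangle$ converges vaguely to the product of Lebesgue measure and $\mathcal N(0,\Pi)$. We have $|Z|^2\le Cv$, and $v=\frac12|Z|^2+o(1)$ uniformly for bounded $Z$. This proves (b) for $f$ of bounded support, and (a) controls the tails.
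\end{IEEEproof}

A \emph{threshold set at level $s$} is a set $B$ with $\{u<s\}\subseteq B\subseteq\{u\le s\}$. Along a regular sequence, for such sets $B_n$ and fixed $s,\psi\in\bbR$ and $\alpha\in(0,\infty)$, Lemma~\ref{lem:llt} gives
\begin{align}
\langle e^u1_{B_n}\rangle&\to e^s,\label{eq:lim1}\\
\langle e^{u-\alpha v}1\{u\le\psi+v\}\rangle&\to e^\psi\alpha^{-k/2},\label{eq:lim2}\\
\big\langle e^{(1-\alpha)u}\big(1\{u\le\psi+v\}-1\{u\le s\}\big)\big\rangle&\to\bbE\int_s^{\psi+Y}e^{(1-\alpha)u}du.\label{eq:lim3}
\end{align}
The integrands are admissible because $\alpha>0$. The limit in \eqref{eq:lim3} equals $(e^{(1-\alpha)s}-e^{(1-\alpha)\psi}\alpha^{-k/2})/(\alpha-1)$, or $\psi-s+k/2$ if $\alpha=1$. It therefore has the sign of
\begin{equation}\label{eq:sign}
\psi-s-\ln\theta(\alpha).
\end{equation}
By Lemma~\ref{lem:llt}(a), sequences with $v\ge\ln^2n$ contribute nothing to these limits.

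\subsection{Tilted Sources}

When $Q$ is understood, write $\bbP_\alpha$ for $\bbP_{Q^{(\alpha)}}$. A direct calculation gives
\begin{equation}\label{eq:change}
\bbP_\alpha(x)=e^{-nD(Q\|Q^{(\alpha)})}\,e^{(1-\alpha)u(x)}\,Q^n(x).
\end{equation}

\begin{lemma}\label{lem:tilt}
(a) Let $B$ be a threshold set and $0<\alpha'\le\alpha<\infty$. Then $\bbP_{\alpha'}(B)\le\bbP_\alpha(B)$. If a set $A$ satisfies $\bbP_\alpha(A)\ge\bbP_\alpha(B)$, then also $\bbP_{\alpha'}(A)\ge\bbP_{\alpha'}(B)$.

(b) Let $Q_n\to Q$ be regular, let $B_n$ be threshold sets for $Q_n$ at a fixed level, and fix $\alpha\in(0,\infty)$. For large $n$, $\bbP_\alpha(B_n)<1-\eps_n$ if $\alpha<\alpha_E(Q)$, and $\bbP_\alpha(B_n)>1-\eps_n$ if $\alpha>\alpha_E(Q)$.
\end{lemma}

\begin{IEEEproof}
(a) The ratio $\bbP_{\alpha'}(x)/\bbP_\alpha(x)$ is nondecreasing in $u$. So for some $c>0$ it is at most $c$ on $B$ and at least $c$ off $B$. Its $\bbP_\alpha$-average over $B$ is then at most its overall average 1, which is the first claim. The second follows by summing $(1_A-1_B)(\bbP_{\alpha'}-c\bbP_\alpha)\ge0$ over $x$.

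(b) By \eqref{eq:change} and Lemma~\ref{lem:llt}, $e^{-nD(Q_n\|Q_n^{(\alpha)})}n^{-1/2}$ is the order of $1-\bbP_\alpha(B_n)$ if $\alpha>1$, and of $\bbP_\alpha(B_n)$ if $\alpha<1$. For $\alpha=1$, the central limit theorem gives $\bbP_1(B_n)\to\frac12$. In all cases
\begin{equation}
\frac1n\ln\frac{\bbP_\alpha(B_n)}{1-\bbP_\alpha(B_n)}\to\Psi_Q(\alpha).
\end{equation}
Compare this with the definitions of $E$ and $\alpha_E$.
\end{IEEEproof}

\subsection{Laplace's Approximation on Level Surfaces}\label{sec:laplace}

\begin{lemma}\label{lem:laplace}
Let $K\subset\calP^\circ$ be compact, let $\alpha(\cdot)$ be positive and continuous on $K$, and let $\Gamma_n$ be any sequence. Uniformly in $t\in\calP$,
\begin{equation}
\kappa_n\int_{S_{\Gamma_n}\cap K}\alpha(Q)^{k/2}e^{-\alpha(Q)nD(t\|Q)}d\sigma(Q)\le1+o(1).
\end{equation}
The left side is $1+o(1)$ uniformly over those $t$ in a compact subset of the interior of $K$ for which $|H(t)-\Gamma_n|\le n^{-2/3}$.
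\end{lemma}

\begin{IEEEproof}
Since $D\ge d^2/4$, the points with $d(t,Q)>n^{-2/5}$ contribute $o(1)$. If other points exist, then $t$ lies in a fixed compact subset of $\calP^\circ$. For those points $nD(t\|Q)=\frac n2d(t,Q)^2+o(1)$, and $\alpha(Q)$ varies by $o(1)$.

Let $Q_0$ be a point of $S_{\Gamma_n}$ nearest to $t$. The surfaces have uniformly bounded curvature here. So, in orthonormal tangent coordinates $\xi\in\bbR^k$ at $Q_0$,
\begin{equation}
d(t,Q)^2=d(t,Q_0)^2+(1+o(1))|\xi|^2,\qquad d\sigma=(1+o(1))\,d\xi.
\end{equation}
The Gaussian integral over $\xi$ gives the upper bound. Under the extra hypotheses, $d(t,Q_0)=O(n^{-2/3})$ and a fixed neighborhood of $t$ lies in $K$, which gives equality.
\end{IEEEproof}

We shall pass to the limit in integrals over $S_{\Gamma_n}$ as $\Gamma_n\to\Gamma$. For $Q\in S_\Gamma$, let $\pi_n(Q)$ be the tilt of $Q$ with entropy $\Gamma_n$. By the implicit function theorem, on each compact part of $S_\Gamma$ this map is defined and injective for large $n$, and it tends to the identity in $C^1$. For compact $K\subset\calP^\circ$ and large $n$, the set $S_{\Gamma_n}\cap K$ lies in the image of a fixed compact part of $S_\Gamma$. Each curve $\calC_\bq$ is relatively closed in $\calP^\circ$ and meets $S_\Gamma$ in at most two points. Since $k\ge1$, the sequence $\pi_n(Q)$ is regular for $\sigma$-almost every $Q$. Hence Fatou's lemma, or its reverse for uniformly bounded integrands, reduces these limits to limits along regular sequences.

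\section{Achievable Schemes}\label{sec:ach}

\subsection{Reflection Codes}

Listing sequences by $r$ already gives the third-order terms of \cite{KS} in a form that is uniform in $n$, $\eps$ and $P$.

\begin{theorem}
There is $C$, depending only on $m$, such that for every $n$ there are a code $\phi$ and a prefix code $\phi^\pre$ satisfying, for all $\eps\in(0,1)$ and all $P$ with $|\calX_P|\ge2$,
\begin{align}
nR(\phi;\eps,P)&\le nR^\star(\eps,P)+\frac{|\calX_P|-2}{2}\log n+C,\\
nR(\phi^\pre;\eps,P)&\le nR^\star(\eps,P)+\frac{|\calX_P|}{2}\log n+C.
\end{align}
\end{theorem}

\begin{IEEEproof}
For each $\calY\subseteq\calX$ with $|\calY|\ge3$, list $\calY^n$ by increasing $r$. Apply Lemma~\ref{lem:rank}, and Lemma~\ref{lem:count} with a single ball. The first $Cn^{(|\calY|-2)/2}M$ sequences contain $B(P,M)$ whenever $\calX_P=\calY$ and $M\le|\calY|^n$. For $|\calY|=2$, interleave the two optimal orders. Encode $x$ by $m$ bits naming a set $\calY$, followed by its position in that list, choosing the $\calY$ that gives the shortest result. For $\phi^\pre$, precede this codeword by its length, written in a fixed number $\log n+O(1)$ of bits.
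\end{IEEEproof}

\subsection{Entropy--Varentropy Codes}

We now prove Theorem~\ref{thm:cover}(a). Fix $\eta>0$ and take $\delta$ from Lemma~\ref{lem:null}. Let $K=\{t:d(t,\calZ)\ge\delta/2\}$. Let $\calU_n$ be the set of $t$ such that $d(t,\calZ)\le2\delta$, or $d(t,\calC_\bq)\le2n^{-1/4}$ for some $\bq$ with $\|\bq\|_\infty\le\ln n$. Note that $K\cup\calU_n=\calP$.

Define $A_n(L)=A^0\cup A^1\cup A^2$. Here $A^0$ consists of the first $\min\{\lfloor\bar wL\rfloor,m^n\}$ sequences in some fixed order, and
\begin{align}
A^1&=\{x:t_x\in\calU_n,\ r(x)\le\bar wL\},\\
A^2&=\big\{x:t_x\in K,\ e^{nH(t_x)}\le(h(t_x)+\eta)\sqrt{2\pi nV(t_x)}\,L\big\}.
\end{align}
These sets are nondecreasing in $L$, and $A^0=\calX^n$ for large $L$. For large $n$ they are empty when $L<1/\bar w$. The next two lemmas complete the proof, after rescaling $\eta$.

\begin{lemma}\label{lem:iscover}
For all large $n$ and all $L$, the set $A_n(L)$ is an $L$-cover.
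\end{lemma}

\begin{IEEEproof}
Suppose not. Then for infinitely many $n$ there are $P$ and $L$ with $M:=M^\star(\eps_n,P)\le w(P)L$ and $\bbP_P(A)<1-\eps_n$, where $A=A_n(L)$. Put $B=B(P,M)$. Since $\bbP_P(B)\ge1-\eps_n$, we have $B\not\subseteq A$.

\emph{Step 1: degenerate sources.} The source $P$ is not uniform, since $|A^0|\ge M$. By Lemma~\ref{lem:rank}, every $x\in B$ with $t_x\in\calU_n$ lies in $A^1$. So some type occurring in $B$ has full support. Hence $P$ has full support, and
\begin{equation}
\gamma:=\max_{x\in B}\Big(-\frac1n\ln P^n(x)\Big)>\min_i\big(-\ln P(i)\big).
\end{equation}

\emph{Step 2: the tangent point.} The mean of $-\ln P$ under $P^{(\beta)}$ decreases to $\min_i(-\ln P(i))$ as $\beta\to\infty$. Let $\beta\ge0$ be the least value for which it is at most $\gamma$. Put $Q_n=P^{(\beta)}$, and define $u,v$ with respect to $Q_n$. Then $u(x)=\beta(-\ln P^n(x)-n\gamma)$, also when $\beta=0$. In particular $u\le0$ on $B$.

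We claim that
\begin{equation}\label{eq:Mlower}
\ln M\ge nH(Q_n)-C\ln n.
\end{equation}
Let $i^\star$ be a most likely letter of $P$. Round $nQ_n(i)$ down for $i\ne i^\star$, and give the remainder to $i^\star$. If a letter less likely than $i^\star$ has positive count, move one unit from it to $i^\star$. Under the resulting type $t'$, the mean of $-\ln P$ is strictly below $\gamma$, so its whole class lies in $B$. Also $\|t'-Q_n\|_1\le C/n$, so $n|H(t')-H(Q_n)|\le C\ln n$. This proves \eqref{eq:Mlower}.

\emph{Step 3: distant types.} Let $x\in B$ with $v(x)\ge\ln^2n$. By \eqref{eq:uv} and \eqref{eq:Mlower}, $e^{nH(t_x)}\le\bar wLn^Ce^{-\ln^2n}$. So for large $n$, $x\in A^2$ if $t_x\in K$, and $x\in A^1$ otherwise. Thus
\begin{equation}\label{eq:far}
B\cap\{v\ge\ln^2n\}\subseteq A.
\end{equation}
Since $B\not\subseteq A$, some $x$ has $v(x)<\ln^2n$ and $t_x\notin\calU_n$. For it, $d(t_x,Q_n)\le2n^{-1/2}\ln n$. Hence $d(Q_n,\calZ)\ge\delta$, and $d(Q_n,\calC_\bq)\ge n^{-1/4}$ whenever $\|\bq\|_\infty\le\ln n$. Passing to a subsequence, $Q_n\to Q$ is regular.

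In particular $\beta>0$. So $P=Q_n^{(\alpha_n)}$ with $\alpha_n=1/\beta$, and $B$ is a threshold set at level 0. By \eqref{eq:sum} and \eqref{eq:lim1},
\begin{equation}\label{eq:Msharp}
M=(1+o(1))\,e^{nH(Q_n)}\big/\sqrt{2\pi nV(Q)}.
\end{equation}
Removing the last element of $B$ gives another threshold set at level 0, whose probability under $P$ is below $1-\eps_n$. Lemma~\ref{lem:tilt}, applied to both sets, shows that $\alpha_n\to\alpha_E(Q)$. Hence $w(P)\to w(Q^{(\alpha_E(Q))})$.

\emph{Step 4: nearby types.} The types with $v<\ln^2n$ lie in $K$ and tend uniformly to $Q$. Define $\psi$ by $e^\psi=\theta(\alpha_E(Q))+\eta/(2\bar w)$. Then $\liminf(h(Q)+\eta)/w(P)>e^\psi$. Using $L\ge M/w(P)$, \eqref{eq:uv} and \eqref{eq:Msharp} in the definition of $A^2$, we find for large $n$
\begin{equation}\label{eq:near}
\{v<\ln^2n,\ u\le\psi+v\}\subseteq A.
\end{equation}
If $\psi\ge0$, then \eqref{eq:far} and \eqref{eq:near} give $B\subseteq A$, a contradiction. So $\psi<0$, and there is a finite $\alpha>\alpha_E(Q)$ with $\theta(\alpha)<e^\psi$. By \eqref{eq:far} and \eqref{eq:near},
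\begin{equation}
1_A-1_B\ge\big(1\{u\le\psi+v\}-1\{u\le0\}\big)\,1\{v<\ln^2n\}.
\end{equation}
By \eqref{eq:lim3} and \eqref{eq:sign}, $\langle e^{(1-\alpha)u}(1_A-1_B)\rangle>0$ for large $n$. By \eqref{eq:change} this means $\bbP_\alpha(A)>\bbP_\alpha(B)$. Since eventually $\alpha_n\le\alpha$, Lemma~\ref{lem:tilt}(a) gives $\bbP_P(A)\ge\bbP_P(B)\ge1-\eps_n$, a contradiction.
\end{IEEEproof}

\begin{lemma}
If $L_n$ has rate $\Gamma\in[0,\ln m]$, then $\limsup|A_n(L_n)|/(\kappa_nL_n)\le F(\Gamma)+C\eta$, where $C$ depends only on $m$ and $\bar w$.
\end{lemma}

\begin{IEEEproof}
Clearly $|A^0|=o(\kappa_nL_n)$. For $A^1$ we apply Lemma~\ref{lem:count} with $L=\bar wL_n$. The points of the shell within $2\delta$ of $\calZ$ are covered by the balls of Lemma~\ref{lem:null}.

Every other point of $\calU_n$ in the shell is within $2n^{-1/4}$ of a point of some $\calC_\bq\cap K$ whose entropy is $\frac1n\ln L+O(n^{-1/4})$. On each half $\beta>0$, $\beta<0$ of the curve, $H$ is monotone, and near $K$ its slope $\sqrt V$ is bounded below. So for each $\bq$, these points lie in two balls of radius $O(n^{-1/4})$, uniformly in $\bq$. There are $O(\ln^mn)$ vectors $\bq$. Lemma~\ref{lem:count} now gives
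\begin{equation}
|A^1|\le CL_n\big(\eta n^{k/2}+O(n^{k/4}\ln^{2m}n)\big)\le(C\eta+o(1))\kappa_nL_n.
\end{equation}

For $A^2$, put $\Gamma_n=\frac1n\ln(\sqrt{2\pi n}\,L_n)$ and $g=\ln((h+\eta)\sqrt V)$. Then $x\in A^2$ means that $t_x\in K$ and $nH(t_x)\le n\Gamma_n+g(t_x)$. The sequences with $H(t_x)<\Gamma_n-n^{-2/3}$ number $o(L_n)$. To the others apply Lemma~\ref{lem:laplace}, with $\alpha\equiv1$ and a compact neighborhood $K'\subset\calP^\circ$ of $K$. Summing over $x$ and using \eqref{eq:sum},
\begin{equation}
\frac{|A^2|}{\kappa_nL_n}\le o(1)+(1+o(1))\int_{S_{\Gamma_n}\cap K'}\frac{\langle e^{u-v}1_{A^2}\rangle}{\sqrt{V(Q)}}\,d\sigma(Q).
\end{equation}
For $Q\in S_{\Gamma_n}$ we have $u-v\le g(t_x)\le\max_Kg$ on $A^2$. So the integrand is uniformly bounded, by Lemma~\ref{lem:llt}(a). Along a regular sequence tending to $Q$, we have $g(t_x)=g(Q)+o(1)$ when $v<\ln^2n$. By \eqref{eq:lim2}, the upper limit of the integrand is at most $e^{g(Q)}/\sqrt{V(Q)}=h(Q)+\eta$. By Sec.~\ref{sec:laplace}, the upper limit of the integral is at most $F(\Gamma)+\eta\sigma(S_\Gamma)$. (For $\Gamma\in\{0,\ln m\}$ the domain is eventually empty.)
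\end{IEEEproof}

\begin{remark}
The construction depends on $\eps_n$ only through $E$. In particular, one guessing function serves all fixed $\eps$. If $w\equiv1$ and $E=\infty$, then $h\equiv1$ and $\psi>0$, and the proof of Lemma~\ref{lem:iscover} makes no use of $\eps_n$: it shows that $B(P,M)\subseteq A_n(M)$ for all nonuniform $P$ and all $M\le|\calX_P|^n$. Together with the converse for $\eps_n=e^{-n^2}$, this gives the cost of universality in $P$ and all $\eps$ at once:
\begin{equation}
\min_G\ \sup_{P\in\calP,\ 0<\eps<1}\frac{M(G;\eps,P)}{M^\star(\eps,P)}=(A_m+o(1))\Big(\frac{n}{2\pi}\Big)^{(m-2)/2}.
\end{equation}
\end{remark}

\section{Converse Results}\label{sec:conv}

At each point $Q$ of a level surface we choose a source whose optimal set is tangent to the surface at $Q$. A cover must do as well as that set, and a Neyman--Pearson argument turns this into a lower bound on the number of its sequences with types near $Q$. Laplace's approximation then adds up these local bounds.

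\subsection{Converse for Covers}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cover}(b)]
Fix $\eta\in(0,1)$. Let $K_0$ be a compact subset of $S_\Gamma\cap\{h>0\}$, and let $K$ be a compact neighborhood of $K_0$ in the open set $\{h>0\}$. On $K$ define $\alpha(Q)=\min\{(1-\eta)\alpha_E(Q),1/\eta\}$, which is positive and continuous. Put $\Gamma_n=\frac1n\ln(\sqrt{2\pi n}\,L_n)$ and
\begin{equation}
f_n(Q)=\frac{\alpha(Q)^{k/2}}{L_n}\sum_{x\in A_n}e^{-\alpha(Q)nD(t_x\|Q)}.
\end{equation}
Summing Lemma~\ref{lem:laplace} over $x\in A_n$ gives
\begin{equation}\label{eq:integrate}
\frac{|A_n|}{\kappa_nL_n}\ge(1-o(1))\int_{S_{\Gamma_n}\cap K}f_n\,d\sigma.
\end{equation}
We claim that for every regular sequence $Q_n\in S_{\Gamma_n}$ with limit $Q\in K_0$,
\begin{equation}\label{eq:claim}
\liminf f_n(Q_n)\ge(1-\eta)\,w_0\,\theta(\alpha(Q)),\qquad\text{where }w_0=w\big(Q^{(\alpha_E(Q))}\big)>0.
\end{equation}
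Granting this, apply Fatou's lemma to \eqref{eq:integrate} as in Sec.~\ref{sec:laplace}, and let $\eta\to0$. The lower limit of the left side is then at least $\int_{K_0}h\,d\sigma$. Taking the supremum over $K_0$ proves the theorem.

To prove \eqref{eq:claim}, define $u,v$ with respect to $Q_n$. Define $s$ by $e^s=(1-\eta)w_0\sqrt{V(Q)}$, and let $B_n=\{u\le s\}$. By \eqref{eq:sum} and \eqref{eq:lim1}, $|B_n|=(1-\eta+o(1))w_0L_n$.

For large $n$, the set $B_n$ contains the most likely sequence, so $\bbP_\alpha(B_n)\to1$ as $\alpha\to\infty$. Also $\alpha_E(Q)>0$. By Lemma~\ref{lem:tilt} and the intermediate value theorem, there are finite $\alpha_n$ with
\begin{equation}
\bbP_{\alpha_n}(B_n)=1-\eps_n,\qquad\alpha_n\to\alpha_E(Q).
\end{equation}
The source $P_n=Q_n^{(\alpha_n)}$ has $w(P_n)\to w_0$. So for large $n$, $M^\star(\eps_n,P_n)\le|B_n|\le w(P_n)L_n$. Since $A_n$ is an $L_n$-cover, $\bbP_{\alpha_n}(A_n)\ge\bbP_{\alpha_n}(B_n)$. Fix $\alpha\in(\alpha(Q),\alpha_E(Q))$. By Lemma~\ref{lem:tilt}(a) and \eqref{eq:change}, for large $n$,
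\begin{equation}\label{eq:beats}
\langle e^{(1-\alpha)u}(1_{A_n}-1_{B_n})\rangle\ge0.
\end{equation}

Let $\psi=s+\ln\theta(\alpha)$ and $W=\{u\le\psi+v\}$. The function
\begin{equation}
e^{u-\alpha v}-e^{\alpha\psi}e^{(1-\alpha)u}=e^{(1-\alpha)u}\big(e^{\alpha(u-v)}-e^{\alpha\psi}\big)
\end{equation}
is nonpositive on $W$ and positive off $W$. Its product with $1_{A_n}-1_W$ is therefore nonnegative. Hence
\begin{align}
\langle e^{u-\alpha v}1_{A_n}\rangle
&\ge\langle e^{u-\alpha v}1_W\rangle+e^{\alpha\psi}\langle e^{(1-\alpha)u}(1_{A_n}-1_W)\rangle\\
&\ge\langle e^{u-\alpha v}1_W\rangle+e^{\alpha\psi}\langle e^{(1-\alpha)u}(1_{B_n}-1_W)\rangle\label{eq:c1}\\
&=e^s\theta(\alpha)\alpha^{-k/2}+o(1),\label{eq:c2}
\end{align}
where \eqref{eq:c1} uses \eqref{eq:beats}, and \eqref{eq:c2} uses \eqref{eq:lim2}--\eqref{eq:sign}. Eventually $\alpha(Q_n)\le\alpha$, so \eqref{eq:sum} gives
\begin{equation}
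\liminf f_n(Q_n)\ge(1-\eta)\,w_0\,\theta(\alpha)\big(\alpha(Q)/\alpha\big)^{k/2}.
\end{equation}
Letting $\alpha$ decrease to $\alpha(Q)$ proves \eqref{eq:claim}.
\end{IEEEproof}

\subsection{Converse for General and Prefix Codes on Open Sets}

Since the weight may vanish, the converse can be confined to an arbitrarily small open set of sources. Let $U$ be the uniform distribution.

\begin{corollary}\label{cor:local}
Let $0\le E<\infty$, and let $\calO$ be a nonempty open set of full-support distributions $P$ with $D(U\|P)>E$. Every sequence of codes satisfies
\begin{equation}
\sup_{P\in\calO}n\big[R(\phi_n;\eps_n,P)-R^\star(\eps_n,P)\big]\ge\frac{m-2}{2}\log n-O(1).
\end{equation}
For prefix codes, the same holds with $\frac m2$ in place of $\frac{m-2}{2}$.
\end{corollary}

\begin{IEEEproof}
Take $w\le1$ supported in $\calO$ and positive at some $P\in\calP^\circ$. By continuity there is $\beta\in(0,1]$ with $D(P^{(\beta)}\|P)=E$. Then $Q=P^{(\beta)}$ has $\alpha_E(Q)=1/\beta$, so $h(Q)>0$. Hence $F^\star$ and $I$ are positive. Apply Theorem~\ref{thm:main}, using $M(G;\eps,P)<2^{nR+1}$ for general codes.
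\end{IEEEproof}

For $E>0$, Corollary~\ref{cor:local} proves the two conjectures of \cite{TGK} in the minimax sense, on every open set of sources in their range. A supremum is needed, since a code can always be tailored to a single source. For fixed $\eps$, the expansion \eqref{eq:strassen} is uniform on compact subsets of $\calP^\circ$ by the Berry--Esseen theorem. So the corollary also replaces the $O(\log\log n/n)$ term in the prefix converse of \cite{KS} by $O(1/n)$.

\section{Concluding Remarks}\label{sec:conc}

We have found the constant term in the minimax cost of universality for general and prefix fixed-to-variable codes, over all memoryless sources on a finite alphabet. It is given by a Kraft inequality on each level surface of the entropy for general codes, and by the integral of these inequalities for prefix codes. The proofs give no rate for the $o(1)$ terms, and the alphabet size is held fixed. In the extreme range $E\le-\ln m$, Theorem~\ref{thm:main} shows only that $\rho_n=o(\kappa_n)$ and $\rho_n^\pre=o(n\kappa_n)$. We have not treated the exponential families and Markov sources of \cite{IK}, for which the fourth-order term remains open.

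\end{document}
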